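# Faulty decoders and faulty memories: the optimal concentration exponent and a square-root law for storage capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Varshney proved a concentration theorem for faulty LDPC decoders and applied it to bound the storage capacity of memories built from unreliable components. We replace both results by bounds of optimal order. After $\ell$ iterations, the concentration exponent is $\Theta(b^{-\ell})$, where $b=(d_v-1)(d_c-1)$; earlier bounds gave at most order $b^{-2\ell}$. With register noise $\alpha$ and gate noise $\varepsilon$, the storage capacity at low noise is $1-\Theta(\sqrt{h(\alpha)}+h(\varepsilon))$, counting every gate and register. In particular it tends to $1$, whereas Varshney's bound for the $(3,6)$ code is $1/34$. For gates of unbounded fan-in we determine the low-noise capacity exactly.

Logarithms are binary, and $h$ is the binary entropy function.

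## 1. Previous and new results

### 1.1 Concentration

We use the setting of [1, §§III–IV]. Let $d_v\ge2$, $d_c\ge3$, $b=(d_v-1)(d_c-1)$ and $N=nd_v$. The Tanner graph $G$ is a uniformly random matching of the $N$ variable sockets to the $N$ check sockets. Channel, node and wire noises are independent. The symmetry conditions of [1] hold, so we assume that the all-one word is sent.

Let $Z$ be the number of incorrect variable-to-check messages in iteration $\ell\ge1$. Let $p_\ell$ be the error probability of such a message on a tree, which is the density evolution value.

**Previous results.** Extending Richardson and Urbanke [2], Varshney [1, Theorems 2–4 and Appendix B] proved that for $n>2\gamma(d_v,d_c,\ell)/\delta$,

$$\Pr[\,|Z-Np_\ell|>\delta N\,]\le 2e^{-\beta\delta^2n},\tag{1}$$

with $1/\beta=(544+80\ell)d_v^{2\ell-1}d_c^{2\ell}$. For noiseless decoders, a tighter constant appears in [3, §2.5.5]. These proofs use Azuma's inequality with differences as large as a decoding neighborhood, so their $1/\beta$ is at least of order $b^{2\ell}$.

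**Theorem 1.** *Let $D=3d_vd_c\,b^\ell$ and $0<\delta\le1$. For $n\ge12D^2/\delta$, inequality (1) holds with*
$$1/\beta=24\,d_vd_c\,b^{\ell}.$$
*Conversely, suppose that (1) holds with a constant $\beta(d_v,d_c,\ell)$ for all symmetric faulty decoders and all sufficiently large $n$. Then $1/\beta\ge b^\ell/8$.*

For the $(3,6)$ ensemble and $\ell=5$, this lowers Varshney's $1/\beta$ from about $1.1\cdot10^{15}$ to $4.32\cdot10^7$.

### 1.2 Storage capacity

We use Taylor's definition [4], as in [1, §VII]. A *memory* consists of one-bit registers and gates computing Boolean functions of two inputs. Each input of a component is wired to a register or a gate, and every directed cycle contains a register.

In each time step, the gates are evaluated in topological order, and each output is flipped with probability $\varepsilon$. Then each register loads its input, flipped with probability $\alpha$. All flips are independent. The complexity $\chi$ is the number of registers plus the number of gates.

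A $k$-bit memory assigns to each of $2^k$ messages an initial state and a class of states. The classes are disjoint and do not depend on time. The memory *fails at time $T$* if its state is then outside the class of the stored message.

A rate $r$ is *achievable* if there are $k$-bit memories with $\chi\le k/r$, for all $k$, with the following property. For every $T$ and $\delta>0$, one of them fails at time $T$ with probability less than $\delta$ for every message. The *storage capacity* $C(\alpha,\varepsilon)$ is the supremum of achievable rates. Let $C_\infty\ge C$ be the capacity when a gate may compute any Boolean function of any number of inputs.

**Previous results.** Taylor [4] and Kuznetsov [5] proved that $C>0$ at low noise. Chilappagari and Vasić [6] reduced the redundancy using expanders. Varshney [1, Theorem 5] gave the bound $(1-d_v/d_c)/(d_vd_c-1)$, which is $1/34$ for the $(3,6)$ code, and refined achievability in [7]. These constructions refresh every register through its own logic in every step. That limits their rate to $1/2$, however small the noise.

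The first converse is in [7], and it was corrected in [8, Appendix E]. It charges gates for removing the entropy created in one step, which gives a loss $1-C$ of order $h(\alpha)$. Tanabe [9] recently found the capacity of a different, continuous-time model in which the decoder's cost is not counted.

Define
$$a_j=\frac{1-(1-2\varepsilon)(1-2\alpha)^j}{2},\qquad U(\alpha,\varepsilon)=\max_{L\ge1}\frac1{L+1}\sum_{j=1}^L\bigl(1-h(a_j)\bigr).$$

**Theorem 2.** *For $0<\alpha<1/2$ and $0\le\varepsilon<1/2$,*
$$U\le C_\infty\le\max\{1/2,\,U\}.$$
*In particular, $C\le C_\infty=U$ whenever $U\ge1/2$.*

**Theorem 3.** *There is an absolute constant $A$ such that, as $(\alpha,\varepsilon)\to(0,0)$ with $\alpha>0$,*
$$\max\Bigl\{(1-o(1))\sqrt{h(\alpha)},\ h(\varepsilon)\Bigr\}\le 1-C(\alpha,\varepsilon)\le(2\sqrt2+o(1))\sqrt{h(\alpha)}+A\,h(\varepsilon).$$
*For large $k$, the memories giving the right-hand inequality fail at some time up to $T$ with probability at most $Te^{-ck}$, where $c=c(\alpha,\varepsilon)>0$.*

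Thus, when all components are equally noisy,
$$C(\alpha,\alpha)=1-\Theta\bigl(\sqrt{\alpha\log(1/\alpha)}\bigr).$$

**Scope.** Theorem 3 is a low-noise result, and we do not optimize the noise level at which its construction overtakes earlier ones. The leading constant for two-input gates remains open between $1$ and $2\sqrt2$. As in [1], wires and logic depth within a step are not charged. The depth of our two-input circuits depends only on the noise levels.

## 2. Proof of Theorem 1

Let $B(v)$ be the subgraph induced by the nodes within distance $2\ell$ of a node $v$. Comparing with the biregular tree, these nodes carry at most
$$2d_vd_c\sum_{i<\ell}b^i+\max(d_v,d_c)\,b^\ell\le D$$
sockets. Call a variable node $v$ *bad* if $B(v)$ contains a cycle, where a double edge counts as a cycle. Let $Y$ be the number of bad variable nodes.

**Step 1: the noise.** Fix $G$. For each node $u$, let $\xi_u$ collect its channel output (if any), its computation noise and the noise on its outgoing wires, over all iterations. If the node maps depend on the order of their inputs, also include in $\xi_u$ a uniformly random relabeling of the sockets of $u$. This does not change the law of $Z$ in the ensemble.

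The $\xi_u$ are independent. Write $Z=\sum_eI_e$, where $I_e$ indicates an error on edge $e$. If $e$ leaves the variable node $v$, then $I_e$ depends only on the $\xi_u$ with $u\in B(v)$. Hence each $\xi_u$ affects at most $D$ indicators.

Finner's inequality [10] states that if $f_e\ge0$ are functions of independent variables, and each variable enters at most $D$ of them, then
$$\mathbb E\prod_e f_e\le\prod_e(\mathbb Ef_e^D)^{1/D}.$$
Take $f_e=e^{\theta(I_e-\mathbb EI_e)}$. By Hoeffding's lemma, each factor on the right is at most $e^{\theta^2D/8}$. Optimizing $\theta$ gives a tail bound of the type studied in [11]:

$$\Pr\bigl[\,|Z-\mathbb E[Z\mid G]|>\delta N/2\ \big|\ G\bigr]\le2e^{-\delta^2N/(2D)}\le 2e^{-\delta^2n/D}.\tag{2}$$

**Step 2: the graph.** We use the switching method (see [12]) to show that for $y>0$,

$$\Pr[Y\ge y]\le\frac{D^2}{y}\Pr[Y\ge y-2D].\tag{3}$$

Consider triples $(G,v,f)$ in which $Y(G)\ge y$, the node $v$ is bad, and $f=(z,z')$ is an edge outside $B(v)$. Each such $G$ occurs in at least $y(N-D)\ge yn$ triples.

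For each pair $(G,v)$, fix a breadth-first spanning tree of $B(v)$ and an edge $e=(x,x')$ of $B(v)$ outside that tree. Here $x,z$ are variable sockets and $x',z'$ are check sockets. Form $G'$ by replacing $e$ and $f$ with $(x,z')$ and $(z,x')$.

A bad node remains bad unless its ball contains $e$ or $f$. Therefore $Y(G')\ge y-2D$.

The spanning tree survives, so $x$ and $x'$ lie on nodes within distance $2\ell$ of $v$ in $G'$. The tuple $(G',v,x,x')$ determines $(G,v,f)$, because $z'$ and $z$ are the partners of $x$ and $x'$ in $G'$. So each $G'$ arises from at most $nD^2$ triples. This proves (3).

For $y\ge\delta n/4$, the factor $D^2/y$ is at most $1/3$. Applying (3) at $y=\delta n/2-2Di$ for $0\le i\le\lfloor\delta n/(8D)\rfloor$ gives

$$\Pr[Y\ge\delta n/2]\le e^{-\delta n/(8D)}.\tag{4}$$

**Step 3: combining the bounds.** Every message leaving a variable node that is not bad has error probability $p_\ell$. Thus $|\mathbb E[Z\mid G]-Np_\ell|\le d_vY$.

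Put $w=e^{-\delta^2n/(8D)}$. By (2) and (4), the probability in (1) is at most $w+2w^8$. This is at most $2w$ when $w\le1/2$. When $w>1/2$, the bound $2w$ is trivial.

**Step 4: optimality.** Take a noiseless channel, noiseless wires and the message alphabet $\{\pm1,\pm2\}$. Put $\pi=b^{-\ell}\le1/2$, and use the following symmetric decoder.

- In iteration $0$, a variable node with channel value $y$ sends $y$. With probability $\pi$ it suffers a fault and sends $-2y$ instead.
- A check node sends the product of the incoming signs times the largest incoming magnitude.
- In later iterations, a variable node sends $-2y$ if some extrinsic input has magnitude $2$, and otherwise sends $y$.

On a tree, a message is wrong exactly when one of the $b^\ell$ variable nodes at depth $2\ell$ had a fault. Hence $p_\ell=1-(1-\pi)^{b^\ell}>1/2$.

With probability $(1-\pi)^n\ge e^{-2\pi n}$ there is no fault at all, and then $Z=0$. Taking $\delta=1/2$ in (1) and letting $n\to\infty$ gives $\beta\le8\pi$. ∎

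## 3. Proof of Theorem 2

### 3.1 The converse

The idea is that in a memory with few gates, most stored bits have not passed through a gate for a long time.

Put $u=\max\{1/2,U\}$. Fix $T$ so large that $T$ consecutive binary symmetric channels of crossover probability $\alpha$ have capacity at most $1/2$. Let $W$ be a uniform message and $S_T$ the state at time $T$. We show that

$$I(W;S_T)\le u\chi.\tag{5}$$

Trace the content of each register at time $T$ backwards along register-to-register wires. The trace stops either at a gate in some time step or at a register at time $0$. Call this endpoint the register's *origin*. List the distinct origins chronologically, using topological order within a step.

For the $i$-th origin, define:

- $X_i$, its value before noise, that is, the gate's intended output or the register's initial content;
- $Y_i$, the vector of final contents of the registers with this origin;
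- $N_i$, the flips along their traces, including the gate's own flip if the origin is a gate.

Then $Y_i$ is a function of $(X_i,N_i)$. Backward traces that meet have the same origin, so different $N_i$ consist of disjoint sets of noise variables. Also, $X_1,\dots,X_i$ are determined before any flip in $N_i$ acts. Therefore $N_i$ is independent of $(W,X_i,Y_1,\dots,Y_{i-1})$. As in Shannon's converse for channels with feedback,
$$I(W;S_T)=\sum_iI(W;Y_i\mid Y_1,\dots,Y_{i-1})\le\sum_iI(X_i;Y_i).$$

We divide the terms into three groups.

1. An origin shared by two or more registers contributes at most $1$, hence at most $u$ per register.
2. An origin at time $0$ with a single register contributes at most $1/2\le u$.
3. Fix a gate, and suppose that it supplies $s$ origins with a single register each. An origin in step $T-j+1$ contributes at most $1-h(a_j)$. These origins have distinct values of $j$, and $a_j$ increases with $j$. Together they contribute at most $\sum_{j\le s}(1-h(a_j))\le u(s+1)$. Charge this to the gate and those $s$ registers.

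Each component is charged at most once, which proves (5).

If the failure probability is below $\delta<1/2$, Fano's inequality gives $(1-\delta-h(\delta))k\le u\chi$. Letting $\delta\to0$ shows that every achievable rate is at most $u$. The argument made no use of the fan-in.

### 3.2 Achievability with unbounded fan-in

Fix $L$, and fix $\eta>0$ with $a_L+\eta<1/2$. Take $n$ gates, each feeding a chain of $L$ registers. The registers form $L$ layers of $n$ bits, and $\chi=n(L+1)$.

For each message $w$ and each $i\in\mathbb Z_L$, draw $x_i(w)\in\{0,1\}^n$ uniformly and independently. A state *matches* $(w,i)$ if, for every $j$, layer $j$ is within distance $(a_j+\eta)n$ of $x_{i-j}(w)$. If a state matches exactly one pair $(w,i)$, put it in the class of $w$ and let the gates output $x_i(w)$. Initially, layer $j$ holds $x_{-j}(w)$.

Consider the process in which the gates always intend to output the correct word. At time $t$, its layer $j$ equals $x_{t-j}(w)$ plus independent noise of rate at most $a_j$. Three things can go wrong.

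- The pair $(w,t)$ does not match. This has exponentially small probability.
- Another phase of $w$ matches. Looking only at layer $1$, this also has exponentially small probability.
- A pair with a different message matches. Each such pair does so with probability at most $2^{-nQ}$, where $Q=\sum_j(1-h(a_j+\eta))$.

Take $k/n$ tending to any constant below $Q$. For some choice of the words, the probability that anything goes wrong by time $n$ tends to $0$ on average over messages. Discarding the worse half of the messages makes this hold for every remaining message.

The actual memory agrees with this process until something goes wrong. Letting $\eta\to0$ and optimizing $L$ gives $C_\infty\ge U$. ∎

## 4. The left-hand inequality of Theorem 3

By Theorem 2, $1-C\ge\min\{1/2,1-U\}$, where

$$1-U=\min_{L\ge1}\frac{1+\sum_{j=1}^Lh(a_j)}{L+1}.\tag{6}$$

Since $\varepsilon\le a_j\le1/2$, this is at least $h(\varepsilon)$.

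For the other bound we may set $\varepsilon=0$, which only decreases (6). Let $\Lambda=\log(1/\alpha)$ and $L_0=\lfloor\alpha^{-1/2}\rfloor$. Uniformly for $j\le L_0$, we have $(1-o(1))j\alpha\le a_j\le\sqrt\alpha$. Hence $h(a_j)\ge(1-o(1))j\alpha\Lambda/2$.

For $L\le L_0$, the ratio in (6) is therefore at least
$$\frac1{L+1}+(1-o(1))\frac{L\alpha\Lambda}{4}\ge(1-o(1))\sqrt{\alpha\Lambda}.$$

For $L>L_0$, monotonicity of $h(a_j)$ shows that the ratio is at least
$$\frac1{L_0+1}\sum_{j\le L_0}h(a_j)\ge(1-o(1))\frac{\sqrt\alpha\,\Lambda}{4},$$
which is larger still. Since $h(\alpha)\sim\alpha\Lambda$, the inequality follows. ∎

## 5. The right-hand inequality of Theorem 3

**Proposition 4.** *As $p\to0$, uniformly over $\varepsilon\le p$ and integers $L\ge1$ with $L\alpha\le p$,*
$$1-C(\alpha,\varepsilon)\le\frac{4+o(1)}{L}+(1+o(1))h(p)+O(h(\varepsilon)).$$

To deduce the theorem, take
$$p_0=\sqrt{8\alpha/\Lambda},\qquad L=\lfloor p_0/\alpha\rfloor,\qquad p=\max\{p_0,\varepsilon\}.$$
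Both $4/L$ and $h(p_0)$ are asymptotic to $\sqrt{2\alpha\Lambda}$, and $h(p)\le h(p_0)+h(\varepsilon)$.

In the construction, many words circulate in a ring of shift registers and share the correcting logic. Every $L$ steps, a word passes through a *corrector* that costs about four gates per bit. Much less often, it passes through a more expensive *cleaner*, which removes errors that the correctors leave behind.

Recirculation is the classical idea of a delay-line memory. The corrector uses Wolf's tensor product [13] of a Hamming code and a Reed–Solomon code. The cleaner uses the bit flipping of Sipser and Spielman [14], as in [6], with von Neumann's triplication.

### 5.1 Parameters

Throughout, $p$ is sufficiently small and implied constants are absolute. Let $\lambda=\log(1/p)$ and $\kappa=K+6$, where $K$ is the absolute constant in §5.2. Let $q$ be the least power of $4$ that is at least $\lambda^\kappa p^{-1/2}$. Set
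$$M=\lceil\lambda^3\rceil,\qquad J=\lceil\lambda^2/(pq)\rceil,\qquad m=J(q-1),\qquad\rho=\varepsilon+p/\lambda,$$
$$\mu=Jq(p+7\varepsilon),\qquad t=\lceil(1+\lambda^{-1/4})\mu\rceil,\qquad R=2t\log q.$$

Then $\lambda^2\le\mu=O(\lambda^2)$, $2t<J<q$, $R=O(\lambda^3)$ and $J/q=O(\lambda^{2-2\kappa})$. Since $2\log q\sim\lambda$ and $\varepsilon\lambda\le h(\varepsilon)$,

$$R/m=(1+o(1))(p+7\varepsilon)\lambda\le(1+o(1))h(p)+8h(\varepsilon).\tag{7}$$

### 5.2 A protected delay line

A *block* of $m$ bits consists of $J$ *segments* of $q-1$ bits. Index the bits of a segment $x$ by the nonzero elements of $\mathbb F_q$. Its *syndrome* is $\sigma(x)=\sum_ax_a\,a\in\mathbb F_q$. Flipping bit $a$ adds $a$ to the syndrome.

Split the binary representation of each index into two halves. This arranges the segment in a $\sqrt q\times\sqrt q$ array, with position $(0,0)$ missing. We use two circuits on segments, each with $(2+o(1))q$ gates.

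A **reader** computes $\sigma(x)$. It forms all row and column parities with at most $2q$ XOR gates. The syndrome is obtained from these with $O(\sqrt q\log q)$ further gates.

A **writer** receives $x$ and $z\in\mathbb F_q$. It flips bit $z$, or does nothing if $z=0$. For each row $i$, a separate circuit of $O(\log q)$ gates computes the indicator $r_i$ that the first half of $z$ equals $i$. Column indicators $c_j$ are computed in the same way. The outputs are $x_{ij}\oplus(r_i\wedge c_j)$.

A fault in a writer affects only one indicator or one output. This gives two properties.

- **(W1)** A writer with $f$ faults changes at most $(1+f)^2$ bits, whatever $z$ is.
- **(W2)** A writer with $z=0$ and one fault changes at most one bit.

Let $H$ be a $2t\times J$ parity-check matrix of a Reed–Solomon code over $\mathbb F_q$ with distance $2t+1$. A vector $z$ of weight at most $t$ is determined by $Hz$. Standard syndrome decoding [15] recovers it with a circuit of $J\cdot\mathrm{poly}(t,\log q)$ gates. Since $t=O(\lambda^2)$ and $\log q\le\lambda$, both this decoding and multiplication by $H$ take $O(J\lambda^K)$ gates. Here $K\ge3$ is an absolute constant that does not depend on $\kappa$.

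A **tagger** applies $J$ readers to a block, obtaining $s^*\in\mathbb F_q^J$. It appends the $R$-bit *tag* $\tau=Hs^*$ and leaves the block unchanged.

A **corrector** applies $J$ readers, obtaining $s$. Its *controller* finds the vector $z$ of weight at most $t$ with $Hz=Hs+\tau$; if there is none, its output is arbitrary. Then $J$ writers apply $z_1,\dots,z_J$. The tag bypasses the corrector on plain wires. A corrector has $(4+o(1))m$ gates, and a tagger has $O(m)$.

A **line** is a tagger followed by $M$ *rounds*. Each round consists of $L$ consecutive layers of $m+R$ registers, followed by a corrector.

**Lemma 5.** *For every input block, the expected Hamming distance between the input and output blocks of a line is at most $8\rho m$. This remains true if any fixed set of components is made fault-free.*

*Proof.* We use only independence of faults and upper bounds on their probabilities, so the second assertion needs no separate argument.

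Call the registers, readers and writers of a segment its *private* components. Call all other components *shared*. Define an *ideal process*, with the same private faults, in which every controller outputs $z=s+s^*$.

*The real process usually equals the ideal one.* In the ideal process, segment $j$ leaves a tagger or corrector with syndrome $s_j^*$ whenever its private gates there have no fault. So $z_j\ne0$ in a given round requires a private fault in the preceding corrector or tagger, in the registers of this round, or in this round's reader.

These fault events are independent over $j$. Each has probability at most $q(L\alpha+7\varepsilon)\le\mu/J$. By the Chernoff bound, $z$ has weight greater than $t$ with probability at most $\exp(-\lambda^{-1/2}\mu/3)\le p$.

Suppose that the weight is at most $t$ in every round and that no shared component has a fault. Since $H(s+s^*)=Hs+\tau$, induction over the rounds shows that the two processes agree. Hence they differ with probability
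$$\varphi\le Mp+MRp+O(MJ\lambda^K)\,\varepsilon=O(pJ\lambda^{K+3}).$$

*Errors in one segment.* Let $F$ be the number of private faults that the segment meets in the whole line. Then $\nu=\mathbb EF=O(Mqp)$, and independence gives $\Pr[F\ge i]\le\nu^i$.

If $F\ge3$, we bound the number of output errors by $q$.

If $F\le2$, then (W1) bounds this number by $2+9M\le11M$, whatever the controllers do.

If $F\le1$ and the two processes agree, we can say more:

- With no fault, there is no error.
- A register flip is undone by the next corrector.
- A fault in a corrector's reader or writer causes at most one wrong bit, using (W2) for the writer. The next corrector, if there is one, undoes it.
- A fault in the tagger's reader makes the first corrector flip at most one bit. After that, nothing changes.

So in this case there is at most one output error. There is none unless the fault lies in the tagger or the last corrector, which has probability at most $7q\varepsilon$.

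The expected fraction of wrong bits is therefore at most
$$\frac{7q\varepsilon+11M(\varphi+\nu^2)+q\nu^3}{q-1}\le8\varepsilon+O\bigl(p\lambda^{K+8-2\kappa}\bigr)+p^{3/2}\lambda^{O(1)}\le8\rho.\qquad∎$$

### 5.3 The cleaner

**Lemma 6.** *For all sufficiently large $n$, there is a binary linear code of length $n$, dimension at least $(1-O(\rho\log(1/\rho)))n$, and minimum distance greater than $60\rho n$, with the following property. A circuit of $O(\lambda^2n)$ noisy gates maps any word within $28\rho n$ of a codeword to a word within $19\rho n$ of that codeword, except with probability $e^{-c'n}$. Here $c'>0$ does not depend on $n$.*

*Proof.* **The code.** Put $\gamma=60\rho$, $d=20\lceil\log(10/\gamma)\rceil=O(\lambda)$ and $r=\lceil120\gamma dn\rceil$. Each of $n$ variables sends $d$ edges to independent, uniformly chosen checks among $r$ checks.

Fix a set $S$ of $s\le\gamma n$ variables and expose its edges in order. Call an edge a *repeat* if it hits a check already hit from $S$. The probability of at least $ds/20$ repeats is at most
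$$\binom{ds}{ds/20}\Bigl(\frac{ds}{r}\Bigr)^{ds/20}\le\Bigl(\frac{s}{2\gamma n}\Bigr)^{ds/20}\le\Bigl(\frac{s}{10n}\Bigr)^s.$$
There are at most $(en/s)^s$ such sets, and $\sum_{s\ge1}(e/10)^s<1$. So in some graph no such set has that many repeats. This graph has the following property.

> $(*)$ For every $S$ with $|S|\le\gamma n$, at most $d|S|/10$ edges from $S$ end at checks hit more than once from $S$.

Use these checks, counting edges with multiplicity, to define the code. Its dimension is at least $n-r$. By $(*)$, every nonempty set of at most $\gamma n$ variables hits some check exactly once. So the minimum distance exceeds $\gamma n$.

**The circuit.** Compute the checks with separate XOR trees, using at most $dn$ gates in total. Each variable has a *voting unit*, which flips it if more than $d/2$ of its edges lead to checks reported as violated.

A voting unit consists of three copies of an $O(d^2)$-gate threshold circuit, a four-gate majority and a final XOR. Call it *faulty* if two copies contain a fault, or if one of its last five gates has a fault. This has probability at most $5\varepsilon+O(d^4\varepsilon^2)\le6\rho$.

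By Hoeffding's inequality, except with exponentially small probability, at most $7\rho n$ units are faulty and at most $2\rho dn$ XOR trees contain a fault. Assume both bounds.

Let $E$ be the set of input errors. Let $V$ be the set of variables that would be wrong afterwards if every voting unit acted correctly on the reported checks. Take any $V'\subseteq V$ with $|V'|\le32\rho n$, and put $S=E\cup V'$. Then $|S|\le\gamma n$.

Call an edge from $v$ *misleading* if its reported check value differs from the indicator of $v\in E$. Each $v\in V'$ has at least $d/2$ misleading edges. If a check is hit exactly once from $S$, that edge can be misleading only when the check's XOR tree has a fault. By $(*)$,
$$\frac d2|V'|\le\frac d{10}\bigl(|E|+|V'|\bigr)+2\rho dn.$$
Since $|E|\le28\rho n$, this gives $|V'|\le12\rho n$.

As $V'$ was arbitrary, $|V|\le12\rho n$ for large $n$. The faulty units add at most $7\rho n$ errors. ∎

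### 5.4 The memory: proof of Proposition 4

Let $n$ be a large multiple of $m$. Place $n/m$ lines in parallel. Feed their output blocks into the cleaner, and feed the cleaner's output back into their taggers.

The resulting ring has $P=ML$ register layers. Initialize each layer with a codeword from Lemma 6 and its correct tags. In each step, every word advances one layer. Different words never interact.

Reserve $\lceil\log P\rceil$ information bits of each codeword for a distinct label. The remaining information bits carry the message.

**Classes.** Define a decoding map on states as follows. Pass the content of each layer through a fault-free copy of the remainder of the lines. Decode the result to a nearest codeword, and order the codewords by their labels. The class of a message is the set of states decoded to it. These classes are disjoint and do not depend on time.

**Reliability.** Suppose that a word enters the taggers within $19\rho n$ of its codeword. Conditioned on this word, its $n/m$ blocks evolve independently. By Lemma 5 and Hoeffding's inequality, the lines change at most $9\rho n$ bits, except with probability $\exp(-2\rho^2n/m)$.

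The word then reaches the cleaner within $28\rho n$ of its codeword. By Lemma 6, it leaves within $19\rho n$, except with exponentially small probability. The argument can therefore be repeated on every lap.

The second assertion of Lemma 5 covers two further cases. For a word's initial partial lap, treat all earlier components as fault-free. For the decoding map at any given time, treat all later components as fault-free. In the latter case the result is within $28\rho n$ of the right codeword, which is less than half the minimum distance.

The number $P$ does not depend on $n$, and $k\le Pn$. A union bound over words and times shows that, for large $n$, the memory fails by time $T$ with probability at most $Te^{-ck}$.

**Rate.** The memory has $Pn(1+R/m)$ registers. Its number of gates is
$$(4+o(1))Mn+O(\lambda^2n)=(4+o(1))\frac{Pn}{L},$$
because $M\ge\lambda^3$. It stores
$$k\ge Pn\bigl(1-O(\rho\log(1/\rho))\bigr)-P\lceil\log P\rceil$$
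bits. Also,
$$\rho\log(1/\rho)\le h(\varepsilon)+2p=h(\varepsilon)+o(h(p)).$$
Letting $n\to\infty$ and using (7),
$$\liminf\frac k\chi\ge1-\frac{4+o(1)}L-(1+o(1))h(p)-O(h(\varepsilon)).$$

For other large values of $k$, use the next admissible $n$ and leave some message bits unused. For the finitely many small $k$, use $k$ bare registers. Thus every rate below this limit is achievable. This proves Proposition 4 and completes the proof of Theorem 3. ∎
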